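\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[english]{babel}
\usepackage{enumerate}

\swapnumbers

\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{remark}[subsubsection]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}

\def\G{\Gamma}
\DeclareMathOperator{\Nod}{Nod}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\tub}{tub}
\DeclareMathOperator{\jt}{jt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Approximate counting on graph associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

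\begin{abstract}
J. Cardinal, A. Merino and T. M\"utze asked in \cite{CMM} for the complexity of counting the elimination trees of a connected graph, which are the vertices of its graph associahedron. We determine the order of the best approximation which can be computed efficiently.

Cut a graph with $n$ nodes into paths, by repeatedly joining a farthest node to the part already covered. We show that the multinomial coefficient of the lengths of these paths gives the number of vertices up to a factor $(\log n)^{O(n)}$. Conversely, already for graphs of maximum degree three, approximation within $C^n$ is NP-hard for every constant $C$. For some $\varepsilon>0$, polynomial time approximation within $(\log n)^{\varepsilon n}$ would put NP in quasi-polynomial time.

The same results hold for the total number of faces, for join trees and for connected orderings. None of these objects can be sampled almost uniformly in polynomial time, unless $\mathrm{NP}=\mathrm{RP}$.
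\end{abstract}
\maketitle

\section*{Introduction}

A connected graph $\G$ with $n$ nodes determines a simple polytope $\mathcal K\G$ of dimension $n-1$, its graph associahedron, constructed by M. Carr and S. Devadoss in \cite{CD} (see also \cite{Po}). The vertices of $\mathcal K\G$ are indexed by the maximal tubings of $\G$, or equivalently by its elimination trees. Their number $\el(\G)$ is called the $\G$-Catalan number by A. Postnikov. It takes familiar values on the classical families.
\begin{enumerate}
\item For a path it is the Catalan number $\frac1{n+1}\binom{2n}{n}$.
\item For a cycle it is $\binom{2n-2}{n-1}$.
\item For a star it is $\sum_{k=0}^{n-1}(n-1)!/k!$.
\item For a complete graph it is $n!$.
\end{enumerate}

Generating functions for further families are found in \cite{Po} and \cite{PRW}. For an arbitrary connected graph, V. Buchstaber and V. Volodin proved in \cite{BV} that the face numbers lie between those of the path and those of the complete graph. These two bounds differ by a factor $n^{(1-o(1))n}$. In Section 9 of \cite{CMM}, J. Cardinal, A. Merino and T. M\"utze asked for the complexity of computing $\el(\G)$.

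Two related enumeration problems have a history of their own. The binary trees which assemble a graph from connected pieces are the join trees without cross products of database theory, and they are studied as assembly trees in \cite{VB}. C. Galindo-Legaria, A. Pellenkoft and M. Kersten showed in \cite{GPK} how to count them and generate them uniformly when $\G$ is a tree, leaving open the case of graphs with cycles. The orderings of the nodes whose initial segments are connected were counted for highly regular graphs by L. Fang, H. Huang, J. Pach, G. Tardos and J. Zuo in \cite{FHPTZ}.

All these objects resemble the linear extensions of a partial order. Counting linear extensions is $\#$P-complete \cite{BW}, but their number can be approximated within any factor $1+\varepsilon$ in randomized polynomial time \cite{DFK}. It is natural to ask whether $\el(\G)$ behaves in the same way. We know of no earlier result on its approximability for general graphs.

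The purpose of this paper is to answer that question, and to find the order of the best possible factor. Start from one node of $\G$, and repeatedly join a farthest node to the covered part by a shortest path. If the paths have lengths $\lambda_1,\dots,\lambda_\ell$, we prove that
\[
\el(\G)=\frac{(n-1)!}{\lambda_1!\cdots\lambda_\ell!}\cdot(\log n)^{\pm O(n)} .
\]
This estimate is unconditional and holds for every connected graph. We then show that no efficient algorithm does essentially better. On graphs of maximum degree three, approximating $\el(\G)$ within $C^n$ is NP-hard for every constant $C$. There is also an $\varepsilon>0$ such that the factor $(\log n)^{\varepsilon n}$ cannot be reached in polynomial time, unless every problem in NP is solvable in time $s^{O(\log s)}$ on inputs of length $s$. Under that hypothesis, the threshold of approximability is therefore $(\log n)^{\Theta(n)}$.

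The same statements hold for the faces of $\mathcal K\G$, for join trees and for connected orderings. We also rule out almost uniform sampling unless $\mathrm{NP}=\mathrm{RP}$, which gives a negative answer to the problem left open in \cite{GPK}.

Several tools are borrowed. The choice of a farthest node is the rule of T. Gonzalez \cite{Go}. Attaching nodes by shortest paths, and comparing the result with an optimum inside disjoint neighbourhoods, are standard in the study of greedy Steiner trees (see \cite{IW}). We also use the hook formula for trees \cite{Kn}, the decomposition of a tree into long paths (see \cite{BF}), and the passage from vertex covers to Steiner trees (see \cite{BP}).

Section 1 fixes the notation and shows that the four counting problems agree up to a factor $16^n$.

In Section 2 we define the decomposition into geodesics, and compare it with the connected sets which come close to every node.

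Section 3 proves the multinomial estimate, and gives a family of trees on which its error has the stated order.

In Section 4 we substitute a graph repeatedly into itself. A gap between vertex cover numbers is thereby multiplied by the logarithm of the number of substitutions.

Section 5 deduces the results on counting and sampling.

Our methods do not determine the best constant in the exponent of $(\log n)^{\Theta(n)}$.
\bigskip

\section{Preliminaries on tubings and orderings}

\subsection{Graphs}

Throughout, $\G$ is a finite simple connected graph with $n\geq3$ nodes. Its set of nodes $\Nod(\G)$ is totally ordered and contains a distinguished node $r$. Distances count edges. Logarithms are natural unless a base is shown, and the constants implied by $O(\cdot)$ are absolute.

Spanning trees are always rooted at $r$, and a node counts among its own descendants. A \emph{downward path} is a path in which each node is the parent of the next one.

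\subsection{Tubings, join trees and connected orderings}

\begin{definition}
A \emph{tube} is a non-empty set of nodes which induces a connected subgraph.
\begin{enumerate}
\item A \emph{tubing} is a family of tubes containing $\Nod(\G)$, any two of which are either nested, or disjoint and not joined by an edge.
\item A \emph{join tree} is a family of tubes containing $\Nod(\G)$ and all the singletons, such that any two members are nested or disjoint, and every member with at least two nodes is the union of two disjoint members.
\item A \emph{connected ordering} is a list of all the nodes, without repetition, in which every node but the first is adjacent to an earlier one.
\end{enumerate}
\end{definition}

Tubings index the non-empty faces of $\mathcal K\G$. The maximal ones have $n$ tubes and index its vertices \cite{CD}. A join tree is the family of leaf sets of the subtrees of a binary tree, so it has $2n-1$ members.

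\begin{notation}
We write $\el(\G)$, $\tub(\G)$, $\jt(\G)$ and $\ord(\G)$ for the numbers of maximal tubings, tubings, join trees and connected orderings. The letter $\mathcal C$ stands for any one of these four families, and $c(\G)$ for its cardinality. The number of connected orderings beginning with $r$ is $\ord_r(\G)$.
\end{notation}

\begin{proposition}\label{prop:compare}
There is a map from $\mathcal C$ to the set of connected orderings beginning with $r$, computable in polynomial time, whose fibers have at most $16^n$ elements. Moreover,
\[
\ord_r(\G)\leq c(\G)\leq16^n\ord_r(\G).
\]
\end{proposition}

\begin{proof}
The initial segments of a connected ordering form a maximal tubing, which determines the ordering. Together with the singletons they form a join tree, which determines the ordering once its first node is known. This gives the first inequality.

Every tubing extends to a join tree, as follows. First add the singletons. The maximal members properly contained in a member $t$ then partition $t$. If there are at least three of them, two are joined by an edge because $t$ is connected. Add their union and repeat, making all choices by means of the order on the nodes. A given join tree contains at most $4^n$ tubings.

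Next, we associate to a join tree $J$ and a node $x$ a connected ordering $w(J,x)$ beginning with $x$. For a single node there is nothing to do. Otherwise $J$ splits into two join trees $J_1$ and $J_2$, with $x$ in the first. Let $y$ be the least node of $J_2$ having a neighbour in $J_1$, and let $w(J,x)$ be $w(J_1,x)$ followed by $w(J_2,y)$. The join tree is recovered from $w(J,r)$ and a complete bracketing of a word of length $n$, and there are at most $4^n$ such bracketings.

Composing these maps gives the required map for each of the four families. The second inequality follows.
\end{proof}

\subsection{Hook products}

\begin{definition}
For a spanning tree $Y$, let $h_Y(v)$ be the number of descendants of $v$. The \emph{hook product} of $Y$ is $h(Y):=\prod_v h_Y(v)$. We denote by $h(\G)$ the least hook product of a spanning tree of $\G$.

For a connected ordering $\pi$ beginning with $r$, let $Y_\pi$ be the spanning tree in which the parent of $v\neq r$ is the neighbour of $v$ that comes first in $\pi$.
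\end{definition}

The hook formula (\cite{Kn}, Section 5.1.4, Exercise 20) states that there are exactly $n!/h(Y)$ orderings in which every node other than $r$ comes after its parent in $Y$.

\begin{lemma}\label{lem:hook}
For every graph, $\ord_r(\G)\geq n!/h(\G)$. If $\G$ has maximum degree at most three, then
\[
\frac{n!}{h(\G)}\leq c(\G)\leq48^n\frac{n!}{h(\G)} .
\]
\end{lemma}

\begin{proof}
The orderings counted by the hook formula are connected and begin with $r$. Conversely, every connected ordering $\pi$ beginning with $r$ is among those counted for $Y_\pi$. When the degrees are at most three, there are at most $3^n$ spanning trees, since each node chooses its parent. It remains to apply Proposition \ref{prop:compare}.
\end{proof}
\bigskip

\section{Geodesic decompositions}

We now cut $\G$ into paths. The main point of this section is that a tube which comes close to every node has almost as many nodes as the long paths together.

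\subsection{Basic definitions}

\begin{definition}\label{def:geodesic}
A \emph{geodesic decomposition} of $\G$ is obtained as follows. Put $U_0:=\{r\}$. As long as $U_{i-1}\neq\Nod(\G)$:
\begin{enumerate}[(a)]
\item choose a node at maximal distance from $U_{i-1}$, and call this distance $\lambda_i$;
\item choose a shortest path $b_{i,0},b_{i,1},\dots,b_{i,\lambda_i}$ from $U_{i-1}$ to that node;
\item put $B_i:=\{b_{i,1},\dots,b_{i,\lambda_i}\}$ and $U_i:=U_{i-1}\cup B_i$.
\end{enumerate}
If the process stops after $\ell$ steps, we put
\[
\mu:=\frac{(n-1)!}{\lambda_1!\cdots\lambda_\ell!}.
\]
\end{definition}

We have $\lambda_1\geq\dots\geq\lambda_\ell\geq1$ and $\sum_i\lambda_i=n-1$. The node $b_{i,k}$ is at distance exactly $k$ from $U_{i-1}$. The chosen paths form a spanning tree $Y_0$, and each $U_i$ is closed under taking parents in $Y_0$. The decomposition is computed by fewer than $n$ breadth-first searches.

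The number $\mu$ may depend on the choices made. Everything below holds for any of them.

\begin{example}
For a path with $r$ at one end, $\mu=1$. For a complete graph, or a star centered at $r$, $\mu=(n-1)!$. If $\G$ consists of several paths glued at a common end $r$, then $\mu$ counts the shuffles of these paths.
\end{example}

\begin{notation}
For a real number $x\geq1$, let $W(x)$ be the number of pairs of integers $(i,k)$ with $x<k\leq\lambda_i$. The function $W$ is non-increasing, is at most $n$, and vanishes for $x\geq\lambda_1$. It satisfies
\begin{equation}\label{eq:W}
\log(\lambda_1!\cdots\lambda_\ell!)=\int_1^\infty W(x)\,\frac{dx}{x}.
\end{equation}
\end{notation}

\subsection{Tubes close to every node}

\begin{lemma}\label{lem:shadow}
Let $\Delta$ and $K$ be positive integers, and let $A$ be a tube such that every node is at distance at most $\Delta$ from $A$. Then
\[
|A|\geq W\bigl(2(K+1)\Delta\bigr)-\frac{2n}{K}.
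\]
\end{lemma}

\begin{proof}
Put $R:=(K+1)\Delta$. For each $i$ with $\lambda_i>2R$, let
\[
B_i':=\{b_{i,k}\mid k>2R\},\qquad Z_i:=\{v\mid\dist(v,B_i')\leq R\}.
\]
The set $B_j'$ is at distance more than $2R$ from $U_{j-1}$, which contains $B_i'$ for $i<j$. So the sets $Z_i$ are pairwise disjoint. Also $\dist(r,B_i')>2R$, so a node of $A$ at distance at most $\Delta$ from $r$ lies outside $Z_i$.

Fix $i$. For $2R<k\leq\lambda_i$, choose $a_k\in A$ with $\dist(a_k,b_{i,k})\leq\Delta$. Then $a_k\in Z_i$. Let $C$ be a connected component of the subgraph induced on $A\cap Z_i$ which contains some $a_k$.

Since $A$ is connected and is not contained in $Z_i$, some node of $C$ has a neighbour outside $Z_i$. That node is at distance exactly $R$ from $B_i'$. The distance to $B_i'$ changes by at most one along an edge, and it is at most $\Delta$ at $a_k$. Hence $|C|\geq R-\Delta=K\Delta$.

The function $\varphi:=\dist(\,\cdot\,,U_{i-1})$ maps $C$ onto an interval of at most $|C|$ integers, and $|\varphi(a_k)-k|\leq\Delta$. So the number of indices $k$ with $a_k\in C$ is at most
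\[
|C|+2\Delta\leq(1+2/K)\,|C|.
\]
Summing over the components gives $\lambda_i-2R\leq(1+2/K)\,|A\cap Z_i|$. Summing over $i$ gives $W(2R)\leq(1+2/K)|A|\leq|A|+2n/K$.
\end{proof}

For a spanning tree $Y$, let $\eta_Y(v)$ be the largest number of nodes on a downward path beginning at $v$.

\begin{proposition}\label{prop:heights}
Every spanning tree $Y$ satisfies
\[
\sum_v\log\eta_Y(v)\geq\log(\lambda_1!\cdots\lambda_\ell!)-n\log\log n-O(n).
\]
\end{proposition}

\begin{proof}
Put $K:=\lceil2\log n\rceil$ and $q:=2(K+1)$. For $x\geq1$, let $A_x:=\{v\mid\eta_Y(v)>x\}$ and $\Delta:=\lfloor x\rfloor$. We claim that
\[
|A_x|\geq W(qx)-2n/K.
\]

Suppose first that $A_x$ is not empty. It is closed under taking parents, so it is a tube containing $r$. The value of $\eta_Y$ increases strictly from a node to its parent, so every node reaches $A_x$ in at most $\Delta$ upward steps. The claim follows from Lemma \ref{lem:shadow}, because $q\Delta\leq qx$.

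If $A_x$ is empty, every node is at distance less than $x$ from $r$. Then $\lambda_1<x$ and $W(qx)=0$, so the claim holds again.

Integrating, we get
\[
\sum_v\log\eta_Y(v)=\int_1^n|A_x|\,\frac{dx}{x}\geq\int_q^{\infty}W(x)\,\frac{dx}{x}-\frac{2n\log n}{K}.
\]
By \eqref{eq:W}, the right hand side is at least $\log(\lambda_1!\cdots\lambda_\ell!)-n\log q-n$. Finally, $q=O(\log n)$.
\end{proof}
\bigskip

\section{The size of a graph associahedron}

By Proposition \ref{prop:compare}, it is enough to estimate $\ord_r(\G)$. For the upper bound we encode an ordering by the waiting times of its nodes. For the lower bound we build one spanning tree with a small hook product.

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
We have $\log\ord_r(\G)\leq\log\mu+2n\log\log n+O(n)$.
\end{proposition}

\begin{proof}
Let $\pi$ be a connected ordering beginning with $r$, and let $\pos(v)$ be the position of $v$ in it. Put $g_\pi(r):=1$ and, for $v\neq r$,
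\[
g_\pi(v):=\pos(v)-\min\{\pos(w)\mid w\text{ is adjacent to }v\}\in\{1,\dots,n\}.
\]
The sum of $g_\pi$ over the nodes of any path from $r$ to $v$ is at least $\pos(v)$, with equality for the path in $Y_\pi$. So $g_\pi$ determines $\pi$, and therefore
\begin{equation}\label{eq:harmonic}
\sum_\pi\prod_v\frac1{g_\pi(v)}\leq\Bigl(\sum_{k=1}^n\frac1k\Bigr)^{n}\leq(1+\log n)^n .
\end{equation}

Now fix $\pi$ and write $Y=Y_\pi$. Join each node which is not a leaf to one of its children with the largest value of $\eta_Y$. This partitions the nodes into downward paths ending at leaves. On such a path with $a$ nodes, $\eta_Y$ takes the values $a,a-1,\dots,1$, and the sum of $g_\pi$ is at most $n$. By the inequality of arithmetic and geometric means, the product of $g_\pi$ over the path is at most $(n/a)^a\leq n^a/a!$. Consequently
\[
\prod_vg_\pi(v)\leq\frac{n^n}{\prod_v\eta_Y(v)}\leq\mu\cdot(\log n)^n\,e^{O(n)},
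\]
by Proposition \ref{prop:heights} and the bound $n^n\leq ne^n(n-1)!$. This bounds every term of \eqref{eq:harmonic} from below, and the result follows.
\end{proof}

\subsection{The lower bound}

The tree $Y_0$ may have a large hook product, since many paths of similar length can hang one below the other. We repair this with a small number of shortcuts. The \emph{weight} of a path, for a function $u$ on the nodes, is the sum of $u$ over its nodes.

\begin{lemma}\label{lem:weights}
Let $J:=\lceil\log_2n\rceil$. There is a positive function $u$ on $\Nod(\G)$ such that:
\begin{enumerate}
\item every node is joined to $r$ by a path of weight at most $3J^3$;
\item $\prod_v u(v)^{-1}\leq n\,(2e)^n\,\lambda_1!\cdots\lambda_\ell!$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\leq j\leq J$, let $V_j$ consist of $r$ and of all the sets $B_i$ with $\lambda_i\geq2^j$. Then $V_0=\Nod(\G)$ and $V_J=\{r\}$. As the $\lambda_i$ are non-increasing, $V_j$ is one of the sets $U_i$. So it is closed under taking parents in $Y_0$, and every node is at distance less than $2^j$ from it.

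For $1\leq j\leq J$, sort the nodes by the residue modulo $J^22^j$ of their depth in $Y_0$. Let $X_j$ be a smallest class, possibly empty, so that $|X_j|\leq n/(J^22^j)$. For each $x\in X_j$, choose a shortest path from $x$ to $V_j$, and call it a shortcut. It has at most $2^j$ nodes. The set $E$ of nodes lying on some shortcut, for some $j$, satisfies $|E|\leq n/J$.

Define
\[
u(v):=\begin{cases}1/n,&\text{for }v\in E\cup\{r\},\\ 1/\lambda_i,&\text{for }v\in B_i\setminus E.\end{cases}
\]
Since $n^{|E|}\leq2^n$ and $\lambda^\lambda\leq e^\lambda\lambda!$, the second property holds.

For the first one, let $1\leq j\leq J$ and $v\in V_{j-1}$. Go up from $v$ in $Y_0$ until $X_j$ or $r$ is met. This uses at most $J^22^j$ nodes. All of them lie in $V_{j-1}$, where $u\leq2^{1-j}$, so their weight is at most $2J^2$. If we stopped in $X_j$, continue along the shortcut, whose weight is at most $1$. In both cases we reach $V_j$. Doing this for $j=1,\dots,J$ joins any node to $r$ with weight at most $J(2J^2+1)\leq3J^3$.
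\end{proof}

\begin{proposition}\label{prop:lower}
We have $\ord_r(\G)\geq\mu/(6eJ^3)^n$, where $J=\lceil\log_2n\rceil$.
\end{proposition}

\begin{proof}
Take $u$ as in Lemma \ref{lem:weights}, and let $Y$ be a tree of paths of least weight from $r$. The node $v$ lies on exactly $h_Y(v)$ of the $n$ paths of $Y$ which begin at $r$. Hence
\[
\sum_vu(v)\,h_Y(v)\leq3J^3n .
\]
The inequality of the means gives $\prod_vu(v)h_Y(v)\leq(3J^3)^n$. So $h(Y)\leq n(6eJ^3)^n\lambda_1!\cdots\lambda_\ell!$, and Lemma \ref{lem:hook} applies.
\end{proof}

Propositions \ref{prop:compare}, \ref{prop:upper} and \ref{prop:lower} give the following result.

\begin{theorem}\label{th:size}
Let $\G$ be a connected graph with $n\geq3$ nodes, and let $c$ be any of $\el$, $\tub$, $\jt$ and $\ord$. For every geodesic decomposition of $\G$,
\[
-3n\log\log n-O(n)\ \leq\ \log\frac{c(\G)}{\mu}\ \leq\ 2n\log\log n+O(n).
\]
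\end{theorem}

The order of the error term is attained by trees.

\begin{example}
Take the complete binary tree of depth $D$ with root $r$, the leaves having height $0$. Replace each edge whose upper end has height $d$ by a path with $2^d$ edges. Give level $d$ to the nodes of that path other than its upper end. Each level has $2^{D+1}$ nodes, and $n=1+D2^{D+1}$.

The resulting graph is a tree $Y$, and each $B_i$ is a longest downward path from its first node. Hence $\prod_i\lambda_i!=\prod_{v\neq r}\eta_Y(v)$. A node of level $d$ satisfies $\eta_Y(v)<2^{d+1}$ and $h_Y(v)\geq\max\{\eta_Y(v),(d-1)2^d\}$, so $h_Y(v)/\eta_Y(v)\geq d/4$. By the hook formula,
\[
\frac{\mu}{\ord_r(Y)}=\prod_{v\neq r}\frac{h_Y(v)}{\eta_Y(v)}\geq\Bigl(\frac{D}{4e}\Bigr)^{n-1}.
\]
Since $D$ has order $\log n$, we get $\log(\mu/c(Y))\geq n\log\log n-O(n)$.
\end{example}
\bigskip

\section{Graphs obtained by iterated substitution}

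In the last example, a node of level $d$ loses a factor of order $d$ because it carries all the lower levels. We now build graphs in which a spanning tree may choose which nodes carry the lower levels. The best choice is a minimum vertex cover.

\subsection{The construction}

Let $Q$ be a cubic graph with $m$ nodes and $p=3m/2\geq6$ edges. Let $\tau$ be the least size of a vertex cover of $Q$, that is, of a set of nodes meeting every edge.

\begin{definition}
The nodes of the graph $H$ are a root $\rho$, the nodes of $Q$, and the edges of $Q$. The last ones are called \emph{terminals}. We join $\rho$ to every node of $Q$, and each terminal to its two ends. So $H$ has $4m$ edges.
\end{definition}

\begin{lemma}\label{lem:steiner}
A connected subgraph of $H$ containing $\rho$ and all the terminals has at least $p+\tau$ edges.
\end{lemma}

\begin{proof}
Every terminal has a neighbour in the subgraph, so the nodes of $Q$ in the subgraph form a vertex cover. The subgraph thus has at least $1+p+\tau$ nodes.
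\end{proof}

\begin{definition}
Let $S_0$ be a single node. For $d\geq1$, obtain $S_d$ from a copy of $H$ by identifying each terminal with the root of a new copy of $S_{d-1}$. The root of $S_d$ is $\rho$. This copy of $H$, and its edges, are said to have \emph{level} $d$.

For $D\geq3$, the graph $\G_D$ is obtained from $S_D$ as follows.
\begin{enumerate}[(a)]
\item Each edge of level $d$ is replaced by a path with $p^d$ nodes, called a \emph{corridor}.
\item Each node of degree $q$ is replaced by a path with $q$ nodes, called a \emph{junction}.
\item The two ends of a corridor are joined to the junctions of the two ends of its edge, each junction node being used exactly once.
\end{enumerate}
We choose $r$ in the junction of the root of $S_D$.
\end{definition}

The graph $\G_D$ is connected and has maximum degree three. Let $n$ be its number of nodes, and put $N:=4mp^D$. There are $p^{D-d}$ copies of $H$ of level $d$, so the corridors of each level contain $N$ nodes in all. The number of junction nodes is twice the number of corridors, hence at most $16mp^{D-1}=4N/p$. It follows that
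\begin{equation}\label{eq:n}
DN\leq n\leq2DN\leq p^{4D}.
\end{equation}

\begin{notation}
Let $x$ be a terminal in a copy of level $d$. We denote by $P_x$ the set of nodes of $\G_D$ coming from the copy of $S_{d-1}$ rooted at $x$, including the whole junction of $x$.
\end{notation}

The set $P_x$ does not contain $r$. It is attached to the rest of $\G_D$ by exactly two edges, both ending in the junction of $x$. It has $(d-1)\,4mp^{d-1}=\frac83(d-1)p^d$ corridor nodes, and at most $2+16mp^{d-2}\leq3p^d$ junction nodes. Therefore
\begin{equation}\label{eq:P}
2(d-1)p^d\leq|P_x|\leq3dp^d .
\end{equation}

\subsection{The least hook product}

For a real number $k$, put
\[
\Phi(k):=N\sum_{d=1}^D\log p^d+(p+k)\,p^D\log D!\,.
\]
The value $\Phi(\tau)$ is obtained by charging $\log p^d$ to every node in a corridor of level $d$, and an additional $\log d$ to the nodes of $p+\tau$ corridors in each copy of level $d$.

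\begin{proposition}\label{prop:gadget}
We have $\Phi(\tau)-2n\leq\log h(\G_D)\leq\Phi(\tau)+11n$.
\end{proposition}

\begin{proof}
For the upper bound, fix a vertex cover $S$ of size $\tau$, and assign to each terminal one of its ends lying in $S$. In each copy of $H$, a terminal $x$ meets two corridors of that copy. Delete the edge between the junction of $x$ and the corridor leading to the end not assigned to $x$. What remains is a spanning tree $Y$.

In a copy of level $d$, call a corridor \emph{loaded} if it joins $\rho$ to a node of $S$, or a terminal to its assigned end. There are $p+\tau$ loaded corridors. The descendants of a node in any corridor of this copy lie in at most four corridors of level $d$, one junction with four nodes, and three sets $P_x$. No set $P_x$ occurs unless the corridor is loaded. By \eqref{eq:P}, we get $h_Y\leq14dp^d$ on loaded corridors, and $h_Y\leq5p^d$ on the others.

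By \eqref{eq:n}, the junction nodes contribute to $\log h(Y)$ at most
\[
\frac{4N}{p}\log n\leq16DN\,\frac{\log p}{p}\leq8n.
\]
Thus $\log h(Y)\leq\Phi(\tau)+n\log14+8n\leq\Phi(\tau)+11n$.
\medskip

For the lower bound, let $Y$ be any spanning tree, and consider a corridor with $L=p^d$ nodes. Its nodes have degree two and differ from $r$. So $Y$ omits at most one of the edges meeting the corridor, and the corridor is a union of at most two downward paths. If these have $a$ and $L-a$ nodes, the product of $h_Y$ over the corridor is at least
\begin{equation}\label{eq:corridor}
a!\,(L-a)!\geq\frac{L!}{2^L}\geq\Bigl(\frac{p^d}{2e}\Bigr)^L .
\end{equation}

Now fix a copy of $H$ of level $d\geq2$. Call one of its corridors \emph{heavy} if $h_Y\geq dp^d/2$ at all its nodes. We claim that at least $p+\tau$ of them are heavy.

Let $x$ be a terminal of the copy. Every node of $P_x$ descends from one of the two nodes at which $P_x$ is attached. By \eqref{eq:P}, one of these two nodes, say $z$, satisfies
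\[
h_Y(z)\geq(d-1)p^d\geq dp^d/2.
\]
The same bound holds along the whole path of $Y$ from $r$ to $z$.

This path meets the junction of the root $\rho$ of our copy. After its last visit there, it stays in the part of $\G_D$ coming from the copy of $S_d$ rooted at $\rho$. It crosses completely every corridor it enters, and it can enter or leave the set $P_y$ of a terminal $y$ only through the junction of $y$. So it determines a walk in $H$ from $\rho$ to $x$, all of whose edges have heavy corridors. Since $x$ is arbitrary, Lemma \ref{lem:steiner} proves the claim.

On a heavy corridor, the bound \eqref{eq:corridor} holds with an additional factor $d^L$. For $d=1$ this factor is $1$, so no claim is needed at that level. Junction nodes contribute non-negative terms to $\log h(Y)$. We conclude that $\log h(Y)\geq\Phi(\tau)-n\log(2e)\geq\Phi(\tau)-2n$.
\end{proof}

Since $\log48<4$, Lemma \ref{lem:hook} gives the following estimate.

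\begin{corollary}\label{cor:gadget}
For each of the four functions $c$,
\[
\bigl|\log c(\G_D)-\log n!+\Phi(\tau)\bigr|\leq11n .
\]
\end{corollary}
\bigskip

\section{The complexity of counting and sampling}

We use the following consequence of the PCP theorem, which is contained in the gap results of M. Chleb\'ik and J. Chleb\'ikov\'a for regular graphs.

\begin{theorem}[\cite{CC}]\label{th:cover}
There is a constant $\delta>0$ for which the following promise problem is NP-hard under polynomial time many-one reductions. Given a cubic graph $Q$ with $m$ nodes and an integer $k$, distinguish the case $\tau\leq k$ from the case $\tau\geq k+\delta m$.
\end{theorem}

The function $\Phi$ is increasing. From $\log D!\geq D(\log D-1)$ and \eqref{eq:n}, we get
\begin{equation}\label{eq:gap}
\Phi(k+\delta m)-\Phi(k)=\frac{\delta N}{4}\log D!\geq\frac{\delta}{8}(\log D-1)\,n .
\end{equation}

\subsection{Approximate counting}

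An algorithm \emph{approximates $c$ within a factor $F(n)$} if, on a graph $\G$ with $n$ nodes, it returns a number between $c(\G)/F(n)$ and $c(\G)F(n)$.

\begin{theorem}\label{th:approx}
Let $c$ be any of $\el$, $\tub$, $\jt$ and $\ord$.
\begin{enumerate}
\item A deterministic polynomial time algorithm approximates $c$ within a factor $(\log n)^{O(n)}$ on all connected graphs.
\item For every constant $C\geq1$, approximating $c$ within a factor $C^n$ is NP-hard on connected graphs of maximum degree three.
\item There is an $\varepsilon>0$ such that no polynomial time algorithm approximates $c$ within a factor $(\log n)^{\varepsilon n}$ on those graphs, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(s^{O(\log s)})$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first assertion, compute a geodesic decomposition and return $\mu$. Theorem \ref{th:size} bounds the error.

For the other two, take an instance $(Q,k)$ of Theorem \ref{th:cover}, and suppose that we have an approximation of $c(\G_D)$ within a factor $F$. By Corollary \ref{cor:gadget}, its logarithm is
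\begin{align*}
&\text{at least }\ \log n!-\Phi(k)-11n-\log F,&&\text{if }\tau\leq k,\\
&\text{at most }\ \log n!-\Phi(k+\delta m)+11n+\log F,&&\text{if }\tau\geq k+\delta m.
\end{align*}
By \eqref{eq:gap}, these two ranges are at distance at least $n$ from each other whenever
\begin{equation}\label{eq:condition}
\frac{\delta}{8}(\log D-1)\geq23+\frac{2\log F}{n}.
\end{equation}
We can then decide the instance in time polynomial in $n$, since it suffices to compute the logarithms with an error smaller than $1$.

For $F=C^n$, condition \eqref{eq:condition} holds for a large constant $D$. By \eqref{eq:n}, the graph $\G_D$ has size polynomial in $m$, which proves the second assertion.

For $F=(\log n)^{\varepsilon n}$, take $\varepsilon:=\delta/40$ and $D:=\max\{3,\lceil\log m\rceil\}$. By \eqref{eq:n}, we have $\log n\leq4D\log p\leq8D^2$, so $\log\log n\leq2\log D+3$. The right hand side of \eqref{eq:condition} is therefore at most $\frac{\delta}{10}\log D+O(1)$, and the condition holds for all large $m$. As $n=m^{O(\log m)}$, the promise problem is solved in time $m^{O(\log m)}$. This proves the third assertion.
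\end{proof}

In particular, none of the four functions has a fully polynomial randomized approximation scheme, unless $\mathrm{NP}=\mathrm{RP}$. Indeed, such a scheme would give $\mathrm{NP}\subseteq\mathrm{BPP}$ by the second assertion, and this inclusion implies $\mathrm{NP}=\mathrm{RP}$.

\subsection{Random generation}

A typical member of $\mathcal C$ reveals a spanning tree whose hook product is nearly minimal. This gives a direct proof that sampling is hard.

\begin{theorem}\label{th:sampling}
Let $\mathcal C$ be the family of maximal tubings, of tubings, of join trees or of connected orderings. Suppose that a randomized polynomial time algorithm returns, for every connected graph of maximum degree three, a member of $\mathcal C$ whose law is at total variation distance at most $1/2$ from the uniform one. Then $\mathrm{NP}=\mathrm{RP}$.
\end{theorem}

\begin{proof}
Fix a constant $D$ for which the right hand side of \eqref{eq:gap} exceeds $20n$. Given $(Q,k)$, run the algorithm on $\G_D$. Apply the map of Proposition \ref{prop:compare} to its output to get an ordering $\pi$, and compute the integer $h(Y_\pi)$.

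There are at most $3^n$ spanning trees, and at most $n!/h(Y)$ orderings $\pi$ satisfy $Y_\pi=Y$. So the number of members of $\mathcal C$ leading to $h(Y_\pi)>e^{5n}h(\G_D)$ is at most
\[
16^n\cdot3^n\cdot\frac{n!}{e^{5n}h(\G_D)}\leq3^{-n}c(\G_D),
\]
where we used Lemma \ref{lem:hook} and $48e^{-5}<1/3$.

If $\tau\leq k$, Proposition \ref{prop:gadget} now shows that $\log h(Y_\pi)\leq\Phi(k)+16n$ with probability at least $1/2-3^{-n}\geq1/3$. If $\tau\geq k+\delta m$, the same proposition shows that every spanning tree satisfies $\log h(Y)>\Phi(k)+18n$.

Accept when $\log h(Y_\pi)$, computed with an error smaller than $1$, is at most $\Phi(k)+17n$. This decides the problem of Theorem \ref{th:cover} in polynomial time with one-sided error, so $\mathrm{NP}=\mathrm{RP}$.
\end{proof}

\begin{remark}
The theorem applies to any Markov chain on the vertices of $\mathcal K\G$ with uniform stationary law whose steps take polynomial time, whether or not it follows the edges of the polytope. Unless $\mathrm{NP}=\mathrm{RP}$, no such chain mixes in polynomial time on all connected graphs of maximum degree three.
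\end{remark}

\end{document}
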